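\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pO}{\textsf{Player~1}}
\newcommand{\pT}{\textsf{Player~2}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Concurrent games and interleaving:\\ a proof by maximal ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a concurrent win/lose game with finitely many states and colors, whose
winning condition is closed under interleaving and prefix removal. Le~Roux proved
that \pO\ wins it iff she wins finitely many derived one-player games, and that
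finite memory carries over. This article gives a short extremal proof. Take one
winning path in each derived game, and rank these paths so that the sum of the
ranks is maximal. Then, whenever \pT\ leaves the path being followed, another path
is waiting at that very move. There is no induction on games and no merging of
two-player strategies. The memory bound, the variant without prefix removal, and
semi-random determinacy follow from the same construction.
\end{abstract}

\section{Introduction}

In a concurrent game on a graph, two players repeatedly choose one action each.
The current state and the two actions determine a color and the next state, and
\pO\ wins if the infinite sequence of colors lies in a given set $W$. Such a game
becomes a mere search for a path once it is known how \pT\ answers each action at
each state. A table of such answers is called a \emph{delayed response}.

Le~Roux~\cite{LR18} showed that for many winning conditions these searches decide
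the game. If $W$ is closed under interleaving and prefix removal, and if \pO\ has
a winning path against each delayed response, then she has a winning strategy.
The difficulty is that \pT\ need not keep to one response. After each deviation
\pO\ must resume some other winning path, which has to be at the right place, and
she may use only finitely many paths altogether.

\head{The new proof}
Put a runner on each of the given paths, and let \pO\ follow one of them, the
leader. When \pT\ deviates, the leader stops and another runner takes over. To
organize this relay, number the moves of \pO, and let the rank of a runner be
either $0$ or the number of the move at which it stands. A simple condition on
the ranks ensures that a leader stopped at move $i$ can hand over to a suitable
runner of rank \emph{at most} $i$. If the sum of the ranks is maximal, this rank
is \emph{exactly} $i$, so the new leader already stands where it is needed.

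\head{The main results}
The statements below are those of~\cite{LR18}. The contribution is their proof,
which borrows no lemma from the literature on games.
\begin{itemize}
\item The main theorem, which is the above characterization with its memory
bound. Its difficult implication is Lemma~\ref{lem:handover} plus
Proposition~\ref{prop:relay}.
\item Its variant for games won from all states, where $W$ need only be closed
under interleaving.
\item Semi-random determinacy, for general games and for one-state games.
\end{itemize}

\head{Related works}
The closest earlier result is Kopczy\'nski's half-positional determinacy of
concave, prefix-independent conditions on finite turn-based
arenas~\cite{Kopczynski06}. Its proof is an induction that splits the edges
leaving a vertex and merges the opponent's strategies for the smaller games.
Gimbert and Zielonka~\cite{GZ05} use an induction of this kind, and so do Gimbert
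and Kelmendi~\cite{GK23}, who treat stochastic games and also transfer finite
memory (see~\cite{DM26} for a recent lower bound). To apply such arguments to
concurrent games, one can first sequentialize the game with a fresh color, as
in~\cite{BBL21}. Instead, \cite{LR18} uses an induction on the states, where a
diagonal lemma selects the action of \pO.

The shortest earlier argument that I know is Kopczy\'nski's, adapted along these
lines. Like the proof in~\cite{LR18}, it needs intermediate two-player games, a
merge of their strategies and histories, and a case distinction on whether a
strategy ever reaches the splitting point. A memory bound then requires a
recurrence. None of these is needed here, nor is the diagonal lemma or a
sequentialized game. The only objects are the given paths, with one position and
one integer for each.

The idea of interleaving plays that beat the individual responses comes
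from~\cite{Kopczynski06,LR18}, and the comparison of prefixes in the definition
of a ranking was suggested by unrolling their inductions. The probabilistic
arguments of Section~\ref{sect:random-proofs} follow~\cite{LR18}. I have not
found the rankings or the maximality argument in earlier work.

\head{Structure of the article}
The vocabulary is fixed in Section~\ref{sect:def}, and the theorems are stated in
Section~\ref{sect:main}. Section~\ref{sect:proofs} proves them in full.
Section~\ref{sect:appli} draws two consequences.

\section{Definitions}\label{sect:def}

\head{Games}
Fix non-empty sets $A_1,A_2$ of actions, non-empty \emph{finite} sets $Q$ of
states and $C$ of colors, maps $\delta:Q\times A_1\times A_2\to Q$ and
$\col:Q\times A_1\times A_2\to C$, and a winning condition $W\subseteq C^\omega$.
At state $q$, the actions $a$ and $b$ have the \emph{outcome}
$(\col(q,a,b),\delta(q,a,b))$, that is, a color and the next state. The game
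starting at $q$ is written $g_q$.

\head{Strategies and memory}
A strategy of \pO\ is a map $A_2^*\to A_1$. She \emph{wins} $g_q$ if some strategy
produces a color sequence in $W$ against every sequence of actions of \pT. A
strategy has \emph{memory size} $\log_2|M|$ if it is computed from an initial
element of $M$ by an action map $Q\times M\to A_1$ and an update map
$Q\times M\times A_2\to M$. In one-player games the argument in $A_2$ is absent.

\head{Menus}
The \emph{menu} of action $a$ at state $q$ is the pair $(q,E)$, where $E$ is the
set of outcomes obtained as $b$ ranges over $A_2$. There are finitely many menus,
even if there are infinitely many actions. Number them $1,\dots,n$ in any order,
and let $E_i$ be the set of outcomes of menu $i$. To \emph{play} a menu is to
play a fixed action that has this menu.

\head{Delayed responses and derived games}
The \emph{delayed responses} are the elements of
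$T:=E_1\times\dots\times E_n$, viewed as words $t=t_1\dots t_n$. In the one-player
game $g_q(t)$, which starts at $q$, every action with menu $i$ has the outcome
$t_i$.

\head{Paths}
A \emph{step} is a pair $(i,e)$ with $e\in E_i$. It leads from the state of menu
$i$ to the state in $e$. A \emph{path} is an infinite sequence of steps, each
starting where the previous one ends, and plays are identified with the paths
that they trace. A path is \emph{winning} if its color sequence is in $W$. It is
a \emph{$t$-path} if all its steps have the form $(i,t_i)$. So \pO\ wins $g_q(t)$
iff there is a winning $t$-path from $q$.

\head{Prefix removal and interleaving}
The set $W$ is \emph{closed under prefix removal} if it contains all tails of its
members. An infinite sequence is an \emph{interleaving} of $w^1,\dots,w^k$ if its
positions can be partitioned into $k$ classes such that the $j$-th class spells
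either $w^j$ or a finite, possibly empty, prefix of $w^j$. (Finite prefixes are
allowed in~\cite{LR18} too.) The set $W$ is \emph{closed under interleaving} if
it contains all interleavings of any two of its members.

\begin{observation}\label{obs:many}
If $W$ is closed under interleaving, it contains all interleavings of finitely
many of its members.
\end{observation}
\begin{proof}
Deleting the $k$-th class leaves an interleaving of $w^1,\dots,w^{k-1}$, or a
prefix of one. Conclude by induction on $k$.
\end{proof}

\section{Main results}\label{sect:main}

Theorems~\ref{thm:main}, \ref{thm:all}, \ref{thm:random} and \ref{thm:stateless}
below correspond to Theorems 2, 3, 7 and 10 in the arXiv version of~\cite{LR18}.

\subsection{Existence of \pO\ winning strategies}

Theorem~\ref{thm:main} is the main theorem. Theorem~\ref{thm:all} assumes less
about $W$, but concerns all initial states at once. Let $N:=|C\times Q|$ and
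$K:=N^{|Q|2^N}$.

\begin{theorem}\label{thm:main}
Let $W$ be closed under interleaving and prefix removal, and let $q\in Q$. The
following are equivalent, and remain so if winning is required to use finite
memory.
\begin{enumerate}
\item \pO\ wins $g_q$.
\item \pO\ wins $g_q(t)$ for all $t\in T$.
\end{enumerate}
If memory size $m$ suffices for the games in 2, then memory size $(m+2)K$
suffices for $g_q$.
\end{theorem}

\begin{theorem}\label{thm:all}
Let $W$ be closed under interleaving. The following are equivalent, with the same
additions about memory as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item \pO\ wins $g_q$ for all $q\in Q$.
\item \pO\ wins $g_q(t)$ for all $q\in Q$ and $t\in T$.
\end{enumerate}
\end{theorem}

In particular, let $f\ge1$ be a memory size that suffices for all winnable
one-player games over $A_1$, $Q$ and $C$. Taking $m=f$ gives the bound $O(fK)$
of~\cite{LR18}.

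\subsection{Existence of \pT\ almost surely winning random strategies}

Here $A_2$ is finite. A \emph{stochastic strategy} of \pT\ maps each history in
$(A_1\times A_2)^*$ to a probability distribution on $A_2$. It is \emph{bounded
away from $0$} if all these probabilities are at least some $p>0$. It \emph{wins
almost surely} if, against every strategy of \pO, the winning plays lie in a null
set.\footnote{The definition in~\cite{LR18} quantifies over fixed action
sequences of \pO, which are special strategies. General strategies are needed for
$2\Rightarrow1$ in Theorem~\ref{thm:random}: think of a game where \pT\ picks the
next state and \pO\ must always name the current one. Also, the proof of that
theorem in~\cite{LR18} takes $Q$, $A_1$ and $A_2$ finite. Only finitely many
colors then occur, so the finiteness of $C$ is no restriction.}

\head{Factor-prefix completeness}
The set $W$ is \emph{factor-prefix complete} if, for each $w\in W$, it contains
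every infinite sequence all of whose prefixes occur infinitely often as factors
of $w$.

\begin{theorem}[Semi-random determinacy]\label{thm:random}
Let $A_2$ be finite, and let $W$ be factor-prefix complete and closed under
interleaving and prefix removal. The following are equivalent.
\begin{enumerate}
\item \pO\ wins none of the games $g_q$.
\item Each $g_q$ is won almost surely by some constant stochastic strategy of
\pT\ with full support.
\item Each $g_q$ is won almost surely by every stochastic strategy of \pT\ that
is bounded away from $0$.
\end{enumerate}
\end{theorem}

\subsection{The special case of stateless games}

\head{Factor-set completeness}
The set $W$ is \emph{factor-set complete} if $W\cap C_0^\omega\neq\emptyset$
whenever $C_0\subseteq C$ and some member of $W$ has arbitrarily long factors
over $C_0$.

\begin{theorem}\label{thm:stateless}
Let $|Q|=1$, let $A_2$ be finite, and let $W$ be factor-set complete and closed
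under interleaving. If \pO\ does not win, every stochastic strategy of \pT\ that
is bounded away from $0$ wins almost surely.
\end{theorem}

\section{The proofs}\label{sect:proofs}

\subsection{The main theorem}

A \emph{ranking} is a map $\rho:T\to\{0,\dots,n\}$ such that, for all
$k\in\{0,\dots,n\}$,
\begin{equation}\label{eq:rank}
\text{every word in $E_1\times\dots\times E_k$ is a prefix of some $t\in T$ with
$\rho(t)\le k$.}\tag{$*$}
\end{equation}
Its \emph{weight} is $\sum_t\rho(t)$, which is at most $n|T|$. The zero map is a
ranking, and by the case $k=0$ every ranking takes the value $0$.

\begin{lemma}[Handover]\label{lem:handover}
Let $\rho$ be a ranking, let $\rho(s)=0$, and let $e\in E_i\setminus\{s_i\}$.
There is a $t\in T$ with $t_i=e$ and $\rho(t)\le i$ such that giving rank $i$ to
$s$ and rank $0$ to $t$ yields a ranking again.
\end{lemma}
\begin{proof}
By \eqref{eq:rank}, some $t$ of rank at most $i$ begins with
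$s_1\dots s_{i-1}e$. For $k\ge i$, the set of responses of rank at most $k$ does
not change. For $k<i$, it loses only $s$ and now contains $t$, which has the same
first $k$ letters.
\end{proof}

Fix one such $t$ for each choice of $\rho,s,i,e$, and call it the
\emph{substitute} for $e$. Proposition~\ref{prop:relay} below is the whole
construction. It does not mention $W$.

\begin{proposition}\label{prop:relay}
For each $t\in T$ let $\pi_t$ be a $t$-path. From the first state of one of these
paths, \pO\ can ensure that the play is an interleaving of tails of the $\pi_t$,
one tail for each $t$.
\end{proposition}
\begin{proof}
Think of each $t$ as a runner on $\pi_t$. A \emph{configuration} consists of a
position for each runner on its path and of a ranking, such that
\begin{center}
every runner of rank $i>0$ has $i$ as its next menu.
\end{center}
Configurations exist, thanks to the zero ranking. Take one of maximal weight.
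Choose a runner of rank $0$ as the \emph{leader} and move it to the beginning of
its path, which is allowed since its rank is $0$. The play starts there.

\pO\ maintains a configuration of maximal weight, with a leader $s$ of rank $0$
standing at the current state. She plays the next menu $i$ of $s$. Let $e$ be the
outcome.
\begin{itemize}
\item If $e=s_i$, the leader advances by its next step, which is $(i,e)$.
\item Otherwise let $t$ be the substitute for $e$, and let $j\le i$ be its rank.
Give rank $i$ to $s$ and rank $0$ to $t$. The result is a configuration, and the
weight has grown by $i-j$. By maximality $j=i$, so the next step of $t$ is
$(i,t_i)=(i,e)$. Let $t$ advance by this step and become the leader.
\end{itemize}
In both cases the invariant is preserved, and exactly one runner advances, by the
step just played. So the play is an interleaving of the tails that lay ahead of
the runners when it began.
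\end{proof}

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:main}]
$1\Rightarrow2$. For each state and each action of \pO, with menu $i$ say, fix an
action of \pT\ that gives the outcome $t_i$. Feeding these answers to a winning
strategy for $g_q$ gives a winning strategy for $g_q(t)$ with the same memory.

$2\Rightarrow1$. Apply Proposition~\ref{prop:relay} to winning $t$-paths from
$q$. Their tails are winning by prefix removal, so every play is winning by
Observation~\ref{obs:many}.
\end{proof}

To see the role of \eqref{eq:rank}, take two menus with two outcomes each,
written $0$ and $1$. Suppose that the runners $00$, $10$, $01$, $11$ have the
ranks $0,1,2,2$, that the leader $00$ is at menu $2$, and that the outcome is
$1$. Both $01$ and $11$ are waiting for this step. If $11$ took over and went on
to menu $1$, no runner there could take the outcome $0$, since $00$ and $01$
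would both be at menu $2$. Lemma~\ref{lem:handover} selects $01$.

\subsection{Without prefix removal}

The runners may no longer begin in the middle of their paths, so the weight is
raised during the play instead of beforehand.

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:all}]
$1\Rightarrow2$ is as above. For $2\Rightarrow1$, fix a winning $t$-path
$\pi_{q,t}$ from $q$, for all $q$ and $t$. Configurations are as before, except
that runner $t$ may stand on any of the $\pi_{q,t}$. To win $g_{q_0}$, start with
the zero ranking, each runner $t$ at the beginning of $\pi_{q_0,t}$, and any
leader.

Before each round, let $q$ be the current state and $i$ the next menu of the
leader $s$. If the substitute $t$ for some $e\in E_i\setminus\{s_i\}$ has rank
less than $i$, \pO\ performs a \emph{restart}: without playing, she gives rank
$i$ to $s$ and rank $0$ to $t$, puts $t$ at the beginning of $\pi_{q,t}$, and
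makes it the leader. She repeats this, with the new leader and its next menu, as
long as possible. Then all substitutes have the rank of the leader's next menu,
and the round is played as in Proposition~\ref{prop:relay}.

Each restart raises the weight and no round lowers it, so there are at most
$n|T|$ restarts altogether. The play is therefore an interleaving of finitely
many winning paths, each read from its beginning. It is winning by
Observation~\ref{obs:many}.
\end{proof}

\subsection{Memory}

\begin{proof}[End of the proofs of Theorems~\ref{thm:main} and~\ref{thm:all}]
Finite memory was already preserved in $1\Rightarrow2$. Conversely, let the
winning paths come from one-player strategies of memory size $m$. Each path has
at most $|Q|2^m$ distinct tails, since a tail is determined by a state and a
memory content, and each runner uses at most $|Q|$ paths. \pO\ stores the name of
the leader and, for each runner, the tail ahead of it and one bit telling whether
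its rank is $0$. (A positive rank can be read off the tail.) Restarts are
performed within the preceding memory update, or in the choice of the initial
memory content. The memory size is thus at most
\[
\log_2|T|+|T|\,(m+2\log_2|Q|+1)\;\le\;|T|\,(m+2N)\;\le\;(m+2)\,N|T|.
\]
Finally, $|E_i|\le N$ and $n\le|Q|(2^N-1)$, so $N|T|\le N^{n+1}\le K$.
\end{proof}

\subsection{Semi-random determinacy}\label{sect:random-proofs}

Let $r\in T$, and let \pT\ always give probability at least $p>0$ to each action.
Whatever the history and whichever menu $i$ is played, the outcome is $r_i$ with
probability at least $p$. Cut the play into blocks of $\ell$ rounds. Given the
past, each block follows $r$ with probability at least $p^\ell$. Hence, almost
surely,
\begin{equation}\label{eq:blocks}
\text{for every $\ell$, infinitely many blocks of $\ell$ rounds follow $r$.}
\tag{$**$}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
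For $3\Rightarrow2$ take the uniform distribution. For $2\Rightarrow1$ note that
a winning strategy of \pO\ makes every play winning.

Assume 1. There is an $r\in T$ such that no $r$-path is winning, since otherwise
Proposition~\ref{prop:relay} would let \pO\ win from some state. Consider a play
satisfying \eqref{eq:blocks}, and its factors that follow $r$ and occur
infinitely often. As there are finitely many steps, these factors form a finitely
branching tree with nodes of every length. By K\H{o}nig's lemma, some $r$-path
has all its prefixes in this tree. That path is not winning, so by factor-prefix
completeness neither is the play. This proves 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stateless}]
If \pO\ does not win, Theorem~\ref{thm:all} gives an $r\in T$ with no winning
$r$-path. Let $C_0$ be the set of the colors in $r_1,\dots,r_n$. As there is only
one state, every sequence over $C_0$ labels an $r$-path, so
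$W\cap C_0^\omega=\emptyset$. A play satisfying \eqref{eq:blocks} has arbitrarily
long factors with colors in $C_0$, so it is not winning, by factor-set
completeness.
\end{proof}

\section{Applications}\label{sect:appli}

In a turn-based game, a state of \pT\ has a single menu, and each menu at a state
of \pO\ has a single outcome. The delayed responses are then the positional
strategies of \pT. So Theorem~\ref{thm:main} gives a proof without induction on
the arena of the following form of Kopczy\'nski's theorem, stated in~\cite{LR18}.

\begin{corollary}
In a finite turn-based game whose winning condition is closed under interleaving
and prefix removal, either \pO\ wins or \pT\ has a positional winning strategy.
\end{corollary}

Since Proposition~\ref{prop:relay} is independent of $W$, it also gives
quantitative information, for instance about the boundedness condition
of~\cite{LPR17}.

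\begin{corollary}
Let the colors be vectors in a normed space. Assume that for each $t\in T$, some
$t$-path from $q$ has all its partial sums of norm at most $B$. Then from $q$,
\pO\ can keep all partial sums of norm at most $2B|T|$.
\end{corollary}
\begin{proof}
At any time each runner has contributed one factor of its path, and the sum of
such a factor has norm at most $2B$.
\end{proof}

\end{document}
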